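\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Hitting probabilities for the voter model]{Exact hitting asymptotics for the voter model in dimension four and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the probability that the voter model on $\Z^d$, $d\ge4$, started from a single $1$, ever reaches a distant site. In dimension four this proves a conjecture of Merle and identifies the constant. We work with an arbitrary centered jump kernel of finite variance, and give a necessary and sufficient condition on the kernel for the asymptotics to hold. We also obtain the conditional limit law of the time during which the distant site holds opinion $1$.
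\end{abstract}
\maketitle

\section{Introduction, notation and statement of results}

The voter model goes back to Clifford and Sudbury \cite{CS} and Holley and Liggett \cite{HL}. When it starts from a single $1$, its survival probability was found by Bramson and Griffeath \cite{BG}. Its large clusters are described by super-Brownian motion (Cox, Durrett and Perkins \cite{CDP}, Bramson, Cox and Le Gall \cite{BCLG}), and so is the probability of leaving a large ball (Holmes and Perkins \cite{HP}). Merle \cite{M} used this scaling limit to study the probability of reaching a given distant site. For $d\ge4$ super-Brownian motion does not hit points, and the exact asymptotics were left open.

Throughout, $d\ge4$ and $p$ is a probability on $\Z^d$ such that
\begin{itemize}
\item $p(0)=0$ and the support of $p$ generates the group $\Z^d$;
\item $p$ has mean zero and a finite covariance matrix $\Sigma$.
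\end{itemize}
The voter at $x$ copies the opinion of the voter at $x+z$ at rate $p(z)$. Let $\xi^0_t$ be the set of sites with opinion $1$ at time $t$ when $\xi_0^0=\{0\}$, and set
\[
T_x=\inf\{t\ge0: x\in\xi^0_t\},\qquad \ell_x=\int_0^\infty\one_{\{x\in\xi^0_t\}}\,dt .
\]
We use the norm $|x|=(x\cdot\Sigma^{-1}x)^{1/2}$ and write $\jp{x}=\max(|x|,e)$.

Merle assumes that $p$ is symmetric and isotropic, with exponential moments. He obtains exact asymptotics for $P(T_x<\infty)$ when $d=2,3$, and the order $|x|^{2-d}$ when $d\ge5$. For $d=4$ he proves a lower bound of order $(|x|^2\log|x|)^{-1}$ and an upper bound $o(|x|^{-2})$, and conjectures that the lower bound has the right order. We are not aware of any later improvement.

Let $Z$ be the rate $1$ random walk with kernel $p$ started at $0$. Put
\[
q_t(x)=P(Z_t=x),\quad G=\int_0^\infty q_t\,dt,\quad g(x)=c_d|x|^{2-d},\quad c_d=\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det\Sigma}} .
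\]
Let $Z'$ be an independent walk with the same kernel and initial law $p$, let $\tau$ be the first meeting time of $Z$ and $Z'$, and let $\beta=P(\tau=\infty)>0$. For symmetric $p$, this is the probability that $Z$ never returns to $0$. Giving every voter a distinct initial opinion, define also
\[
\kappa=1-\sum_{y,z}p(z)\,P(\text{the initial opinions of $y$ and $y-z$ both reach }0).
\]
We will see that $\kappa>0$ when $d\ge5$. Finally, for $|x|\ge2e$, let
\[
J(x)=|x|^2\log|x|\sum_{|w|\le|x|/2}p(x-w)\,\log\frac{\log|x|}{\log\jp{w}} .
\]
We say that $f(x)\to\alpha$ \emph{in density} if, for every $\eps>0$, the number of sites with $|x|\le r$ and $|f(x)-\alpha|>\eps$ is $o(r^d)$.

\begin{theorem}\label{main}
Set
\[
\phi_d(x)=\begin{cases}|x|^2\log|x|&\text{if }d=4,\\ |x|^{d-2}&\text{if }d\ge5,\end{cases}
\qquad
\alpha_d=\begin{cases}1/\beta&\text{if }d=4,\\ \kappa\,c_d&\text{if }d\ge5.\end{cases}
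\]
\begin{itemize}
\item[(a)] We have $\liminf_{|x|\to\infty}\phi_d(x)P(T_x<\infty)=\alpha_d>0$, and $\phi_d(x)P(T_x<\infty)\to\alpha_d$ in density.
\item[(b)] The full limit
\[
\lim_{|x|\to\infty}\phi_d(x)\,P(T_x<\infty)=\alpha_d
\]
holds if and only if, as $|x|\to\infty$,
\begin{equation}\tag{C}
J(x)\to0\quad(d=4),\qquad\qquad G(x)\sim g(x)\quad(d\ge5).
\end{equation}
\item[(c)] Condition {\rm(C)} holds if $\sum_z p(z)|z|^2\log\jp{z}\log\log\jp{z}<\infty$ when $d=4$, and if $\sum_zp(z)|z|^{d-2}<\infty$ when $d\ge5$.
\end{itemize}
\end{theorem}

In particular, for Merle's kernels, where $\Sigma=\sigma^2I$, we get in dimension four
\[
P(T_x<\infty)\sim\frac{\sigma^2}{\beta\,|x|_2^2\log|x|_2},
\]
with $|x|_2$ the Euclidean norm. Together with \cite{M}, this gives exact asymptotics for these kernels in every dimension $d\ge2$. We do not address whether the hypotheses of \cite{M} can be weakened when $d=2,3$.

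Neither weight in (c) can be replaced by one of smaller order. To see this, add masses at the points $\pm ne_i$ to the nearest neighbor kernel, for $n$ in a sufficiently sparse set, and normalize. For $d=4$, masses $(n^2\log n\log\log n)^{-1}$ keep $J(ne_1)$ bounded below, by the term $w=0$. For $d\ge5$, masses $\omega(n)n^{2-d}$ with $\omega(n)\to\infty$ slowly make $G/g$ unbounded, because $G\ge p$.

\begin{theorem}\label{yag}
Assume {\rm(C)} and let $|x|\to\infty$.
\begin{itemize}
\item[(a)] If $d=4$, the law of $\ell_x/(\beta c_4\log|x|)$ given $T_x<\infty$ converges to the exponential law of mean $1$. If $d\ge5$, the law of $\ell_x$ given $T_x<\infty$ converges to a probability on $(0,\infty)$.
\item[(b)] If $d=4$ and $K\subset\Z^4$ is finite and nonempty, the probability of reaching some site of $x+K$ and the probability of reaching every site of $x+K$ are both asymptotic to $(\beta|x|^2\log|x|)^{-1}$.
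\end{itemize}
\end{theorem}

For critical branching random walk, under stronger moment assumptions, the corresponding hitting asymptotics are due to Zhu \cite{Z1,Z3}. The conditional limit laws are due to Chen and Lin \cite{CL}, following Le Gall and Merle \cite{LGM} for super-Brownian motion. These proofs use the independence of subtrees, which the voter model lacks.

Our starting point is that, by duality, the hitting probability $h$ is the stationary density of coalescing random walks fed by a point source. Physicists have studied such systems through the mean-field equation $\Delta h=\mathrm{const}\cdot h^2$, which predicts the order $(|x|^2\log|x|)^{-1}$ in dimension four; see \cite{CRL,K}. The idea of justifying a rate equation, with the non-collision probability $\beta$ as its coefficient, comes from van den Berg and Kesten \cite{BK1,BK2}, who treated the translation invariant system. Here we justify it by showing that the covariance defect of two opinions is subharmonic for a pair of independent walks. We then follow the flux of particles through large spheres, using only $\ell^2$ estimates, so that finite variance is enough.

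Section 2 states the random walk estimates and the equations for $h$. Section 3 derives the asymptotics on average. The pointwise upper bound is proved in Section 4. Section 5 contains the lower bound, the necessity of (C) and the end of the proofs of the theorems. The postponed results of Section 2 are proved in Section 6.

\section{Further notation and preliminary results}

Constants $c,C$ are positive and may change from line to line. They depend only on $p$ and on the indicated subscripts. We write
\[
\|f\|_A=\Big(\sum_{x\in A}f(x)^2\Big)^{1/2},\qquad U_a(r)=\{x: r/a<|x|\le ar\}\quad(a>1),
\]
and $\bar p(r)=\sum_{|z|\ge r}p(z)$, so that $\bar p(r)=o(r^{-2})$. We set $\Lambda(r)=\log r$ if $d=4$ and $\Lambda(r)=1$ if $d\ge5$. The operator $Lf=p*f-f$ is the generator of the walk $x-Z_t$.

\subsection{Random walks with jump kernel $p$}
Doob's inequality gives
\begin{equation}\label{doob}
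P\Big(\sup_{u\le t}|Z_u|\ge r\Big)\le d\,t/r^2 .
\end{equation}
Let $n_t$ be the centered Gaussian density with covariance $t\Sigma$, so that $g=\int_0^\infty n_t\,dt$. The local limit theorem (see \cite{Sp}) states that $\sup_x|q_t(x)-n_t(x)|=o(t^{-d/2})$ as $t\to\infty$. In particular $G>0$ everywhere, and $G_t:=q_t*G=\int_t^\infty q_u\,du$ satisfies
\begin{equation}\label{llt}
\sup_x\Big|G_t(x)-\int_t^\infty n_u(x)\,du\Big|=o(t^{1-d/2}).
\end{equation}

\begin{lemma}\label{rw}
\begin{itemize}
\item[(a)] We have $q_t(x)\le Ct^{-d/2}$, $|x|^2q_t(x)\le Ct^{1-d/2}$ and $|q_t(x-y)-q_t(x)|\le C|y|t^{-(d+1)/2}$.
\item[(b)] For $r\ge2$ and $w\in\Z^d$,
\[
\sum_{|x-w|\le r}G(x)\le Cr^2\min\{1,(r/|w|)^{2/3}\},\qquad \sum_{|x-w|\le r}G(x)^2\le C\Lambda(r).
\]
\item[(c)] For fixed $a$ and $y$, $\sum_{x\in U_a(r)}|G(x-y)-g(x)|=o(r^2)$ as $r\to\infty$. If $d=4$, then also $\|G-g\|_{U_a(r)}\to0$.
\item[(d)] If $d=4$, $r$ is large and $|y|\le r/2$, then $\|G(\cdot-y)-G\|_{\{|x|>r\}}\le C|y|/r$.
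\end{itemize}
\end{lemma}

\begin{lemma}\label{green}
If $d=4$, then $|x|^2G(x)\le C(1+J(x))$ for $|x|\ge2e$. If $d\ge5$ and $\sum_zp(z)|z|^{d-2}<\infty$, then $G\sim g$.
\end{lemma}

The second assertion of Lemma \ref{green} is due to Uchiyama \cite{U}. Both lemmas are proved in Section 6.

\subsection{Graphical representation and preliminary results on coalescing random walks}
Draw arrows from $y$ to $y-z$ at the times of independent Poisson processes of rate $p(z)$. At each arrow, the site at its head takes the opinion of the site at its tail. Let $\xi^y_t$ be the set of sites holding at time $t$ the initial opinion of $y$, and let $\ell^y$ be the total time during which $0\in\xi^y_t$. Then $\ell^y$ has the law of $\ell_{-y}$. Followed backwards in time, the arrows define coalescing walks with kernel $p$, so $E\ell^y=G(y)$.

For $\lambda\in(0,\infty)$, put marks at the origin at the times of an independent Poisson process of rate $\lambda$. Say that $y$ is \emph{detected} if the origin holds the opinion of $y$ at some mark. For $\lambda=\infty$, say that $y$ is detected if $\ell^y>0$. Define
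\[
h(y)=P(y\text{ is detected})=1-Ee^{-\lambda\ell^y}.
\]
For distinct sites, let $\rho(x,y)$ and $\rho(x,w,y)$ be the probabilities that all the listed sites are detected. Set $\rho=0$ if two arguments coincide, and put
\[
V(x)=\sum_zp(z)\rho(x,x-z).
\]
We add a subscript $\lambda$ when needed. The functions $h,\rho,V$ increase with $\lambda$ and converge to their values at $\lambda=\infty$. Since $\{T_x<\infty\}=\{\ell_x>0\}$ a.s.,
\begin{equation}\label{dict}
P(T_x<\infty)=h_\infty(-x),\qquad E[e^{-\lambda\ell_x}\mid T_x<\infty]=1-\frac{h_\lambda(-x)}{h_\infty(-x)} .
\end{equation}

\begin{proposition}\label{eq}
Let $s=\lambda(1-h(0))$ for $\lambda<\infty$, and $s=1$ for $\lambda=\infty$. Then $s\le\min(\lambda,1)$, $s_\lambda\to1$ as $\lambda\to\infty$, and
\[
Lh=V-s\delta_0,\qquad h=sG-G*V,\qquad 0\le V\le2h^2 .
\]
Moreover, $\kappa_\lambda:=s-\sum_yV(y)$ is nonnegative and nondecreasing in $\lambda$.
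\end{proposition}

Note that $\kappa_\infty=\kappa$ and that $0<h\le sG$. The next result shows that $V$ is close to $\beta h^2$ wherever $h$ is nearly constant.

\begin{proposition}\label{two}
For all $\lambda\in(0,\infty]$, $x\in\Z^d$ and $t>0$,
\begin{align}
V(x)&\ge E[h(x)h(x-Z'_0)]-E[h(x-Z_\tau)^2;\tau<\infty],\label{low}\\
V(x)&\le E[h(x-Z_t)h(x-Z'_t);\tau>t]+Cs^2\int_0^{t+1}(q_u+p*q_u)(x)\,du.\label{upp}
\end{align}
\end{proposition}

The proofs of these two propositions are also postponed to Section 6. We now introduce the flux $m$ and an error term $b$:
\[
m(r)=s-\sum_{|y|\le r}V(y)=\kappa_\lambda+\sum_{|y|>r}V(y),\qquad b(r)=\frac1r\sum_{|y|\le r}|y|V(y).
\]
Both are nondecreasing in $\lambda$ and at most $s$.

\begin{lemma}\label{flux}
For $r\ge2$, we have $0\le1/m(r)-1/\lambda\le C\Lambda(r)$. In particular $m(r)\ge cs/\Lambda(r)$, and $\kappa_\lambda>0$ when $d\ge5$.
\end{lemma}

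\begin{proof}
First, $m\le s\le\lambda$. For finite $\lambda$ we have $h\le\lambda G$, so $s\ge\lambda(1-\lambda G(0))$ and $V\le2\lambda^2G^2$. Lemma \ref{rw}(b) then gives $m(r)\ge\lambda(1-C_0\lambda\Lambda(r))$ for some constant $C_0$. This proves the upper bound for $\lambda\le\lambda_0:=1/(2C_0\Lambda(r))$. For larger $\lambda$, use $m_\lambda(r)\ge m_{\lambda_0}(r)\ge\lambda_0/2$.
\end{proof}

\section{Asymptotics on average}

We compare $h$ with the function
\[
H(x)=\begin{cases}\dfrac{c_4\jp{x}^{-2}}{\lambda^{-1}+\beta c_4\log\jp{x}}&\text{if }d=4,\\[2ex] \kappa_\lambda c_d\jp{x}^{2-d}&\text{if }d\ge5.\end{cases}
\]

\begin{proposition}\label{mean}
Fix $a>1$ and let $r\to\infty$. If $d\ge5$, then $\sum_{U_a(r)}|h-H|=o(r^2)$ for each $\lambda$. If $d=4$, then, uniformly in $\lambda\in(0,\infty]$,
\[
m(r)\sim(\lambda^{-1}+\beta c_4\log r)^{-1},\qquad b(r)=o(m(r)),\qquad \|h-H\|_{U_a(r)}=o(m(r)).
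\]
\end{proposition}

By Markov's inequality, it follows that for every $\eps>0$,
\begin{equation}\label{dens}
\#\{x\in U_a(r):|h(x)/H(x)-1|>\eps\}=o(r^d),
\end{equation}
uniformly in $\lambda$ when $d=4$.

\subsection{The case $d\ge5$}
Write $h-\kappa_\lambda g=s(G-g)-\sum_yV(y)(G(\cdot-y)-g)$. Since $V$ is summable, the claim follows from Lemma \ref{rw}(b), (c) and dominated convergence.

\subsection{The case $d=4$}
We first obtain a Riccati equation for $m$ at the scales where $b$ is negligible. We then show that this is the case at all large scales.

\begin{lemma}\label{slow}
Consider a sequence of pairs $(\lambda,r)$ along which $r\to\infty$ and $b(Mr)=o(m(r))$ for every fixed $M>0$. Along this sequence, for every $a>1$,
\begin{gather}
\|h-m(r)g\|_{U_a(r)}=o(m(r)),\label{l2}\\
m(r)-m(2r)\sim\beta c_4(\log2)\,m(r)^2.\label{ric}
\end{gather}
\end{lemma}

\begin{proof}
Write $m=m(r)$. For $0<\delta<M$ we have $0\le m(\delta r)-m(Mr)\le(M/\delta)\,b(Mr)$. Hence $m(Mr)\sim m$ for every fixed $M>0$.

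Let $U=U_a(r)$ and $\delta=1/(2a)$. By Proposition \ref{eq}, $h=m(\delta r)g+f_1-f_2$ on $U$, where
\begin{align*}
f_1&=m(\delta r)(G-g)+\sum_{|y|\le\delta r}V(y)\big(G-G(\cdot-y)\big),\\
f_2&=\sum_{|y|>\delta r}V(y)G(\cdot-y)\ge0 .
\end{align*}
Lemma \ref{rw}(c), (d) give $\|f_1\|_U\le o(m)+Cb(\delta r)=o(m)$. By Lemma \ref{rw}(b), for $M>1$,
\[
\sum_Uf_2\le C_ar^2\big(m(\delta r)-m(Mr)+M^{-2/3}m(Mr)\big).
\]
Since $M$ is arbitrary, $\sum_Uf_2=o(r^2m)$. Now $h\ge0$ implies
\[
f_2\le|f_1|+\min(f_2,m(\delta r)g).
\]
The squared $\ell^2(U)$ norm of the minimum is at most $C_a\,m\,r^{-2}\sum_Uf_2=o(m^2)$. This proves \eqref{l2}.

Next let $A=\{r<|x|\le2r\}$, so that $m(r)-m(2r)=\sum_AV$. We have
\[
\sum_Ag^2\longrightarrow 2\pi^2\sqrt{\det\Sigma}\;c_4^2\log2=c_4\log2=:I .
\]
Put $S(w,w')=m^{-2}\sum_{x\in A}h(x-w)h(x-w')$. By \eqref{l2}, $S(w,w')\to I$ for fixed $w,w'$, and $S$ is bounded on $\{|w|,|w'|\le r/2\}$. For arbitrary $w,w'$, the bound $h\le sG$ and Lemmas \ref{rw}(b) and \ref{flux} give $S\le C(\log r)^3$. Therefore, by dominated convergence,
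\begin{equation}\label{dc}
E[S(W,W');F]\to I\,P(F)
\end{equation}
for any fixed event $F$ and random sites $W,W'$ with $P(F,\ |W|\vee|W'|>r/2)=O(1/r)$.

This condition holds for $(0,Z'_0)$ and for $(Z_t,Z'_t)$, by finite variance. It also holds for $(Z_\tau,Z_\tau)$ on $\{\tau<\infty\}$. Indeed, $P(\sup_{u\le r}|Z_u|>r/2)\le C/r$ by \eqref{doob}. Moreover, after meeting, both walks stay put for a unit of time with probability $e^{-2}$, so
\[
P(r<\tau<\infty)\le e^2\int_r^\infty P(Z_u=Z'_u)\,du\le C/r .
\]
Summing \eqref{low} over $A$ and using \eqref{dc}, we get
\[
\liminf m^{-2}\sum_AV\ge I-I(1-\beta)=\beta I .
\]
For fixed $t$, the last term of \eqref{upp}, summed over $A$, is at most $C_ts^2r^{-2}=o(m^2)$. So $\limsup m^{-2}\sum_AV\le I\,P(\tau>t)$. Letting $t\to\infty$ gives \eqref{ric}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean} for $d=4$]
\emph{Step 1: the flux tends to zero.} Since $V_\infty$ is summable, $b_\infty(r)\to0$. If $\kappa_\infty>0$, Lemma \ref{slow} applies with $\lambda=\infty$, and \eqref{ric} contradicts the convergence of $m_\infty(r)$. So $m_\infty(r)\to0$. By monotonicity, $m(r)+b(r)\to0$ uniformly in $\lambda$.

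\emph{Step 2: $b$ is negligible.} Let $m_k=m(2^k)$, $b_k=b(2^k)$ and $v_k=m_k-m_{k+1}$. On $A_k=\{2^k<|x|\le2^{k+1}\}$, Proposition \ref{eq} gives
\[
0\le h\le m_{k-1}G+\sum_{|y|\le2^{k-1}}V(y)\,|G-G(\cdot-y)| .
\]
We have $m_{k-1}\le m_k+2b_k$ and $b_{k-1}\le2b_k$. So Lemma \ref{rw}(c), (d) yield $\|h\|_{A_k}\le C(m_k+b_k)$ for large $k$. By $V\le2h^2$ and Step 1, there is a sequence $\eps_k\to0$, independent of $\lambda$, such that for large $k$,
\[
v_k\le\eps_k(m_k+b_k).
\]
Also, by definition, $b_{k+1}\le b_k/2+v_k$.

Fix $k_0$ such that these bounds hold, with $\eps_k\le1/20$, for all $k\ge k_0$. If $b_k>m_k$, then $b_{k+1}\le\frac35b_k$. Now $b_{k_0}\le s$, while $m_k\ge cs/k$ by Lemma \ref{flux}. Hence there is $k_1$, independent of $\lambda$, such that $b_k\le m_k$ for some $k\in[k_0,k_1]$. Whenever $b_k\le m_k$ and $k\ge k_0$, we have $v_k\le2\eps_km_k$ and
\[
\frac{b_{k+1}}{m_{k+1}}\le\frac59\,\frac{b_k}{m_k}+3\eps_k\le1 .
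\]
By induction, $b_k/m_k\to0$ and $m_{k+1}/m_k\to1$, uniformly in $\lambda$. So the hypothesis of Lemma \ref{slow} holds along every sequence with $r\to\infty$. Thus \eqref{l2} and \eqref{ric} hold uniformly in $\lambda$.

\emph{Step 3: integration.} By \eqref{ric}, $1/m_{k+1}-1/m_k\to\beta c_4\log2$ uniformly in $\lambda$. We sum this from a large fixed index, at which Lemma \ref{flux} bounds $1/m_k-1/\lambda$ independently of $\lambda$. The result is
\[
1/m(r)=1/\lambda+(\beta c_4+o(1))\log r,
\]
uniformly in $\lambda$. Hence $H\sim m(r)g$ uniformly on $U_a(r)$, and \eqref{l2} completes the proof.
\end{proof}

\section{Upper bound}

\begin{proposition}\label{upper}
Assume {\rm(C)}. Then $\limsup_{|x|\to\infty}h(x)/H(x)\le1$ for every $\lambda\in(0,\infty]$. When $d=4$, this holds uniformly in $\lambda$.
\end{proposition}

In this section and the next, $r=|x|$ and $X_u=x-Z_u$.

\subsection{The case $d\ge5$}
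Suppose for the moment only that $h(y)\le C\jp{y}^{2-d}$, and fix $\delta\in(0,1/2)$. Then $V(y)\le C\jp{y}^{4-2d}$. Summing over dyadic shells with Lemma \ref{rw}(b), we find
\[
\sum_{|y|>\delta r}V(y)G(x-y)\le C(\delta r)^{6-2d}=o(r^{2-d}).
\]
Consequently,
\begin{equation}\label{high}
sG(x)=h(x)+\sum_{|y|\le\delta r}V(y)G(x-y)+o(r^{2-d}).
\end{equation}
Under (C), the assumed bound on $h$ follows from $h\le G$. By dominated convergence, the sum in \eqref{high} is then $(\sum V+o(1))g(x)$. Hence $h\sim\kappa_\lambda g$. \qed

\subsection{The case $d=4$}
All estimates in this subsection are uniform in $\lambda$. By (C) and Lemma \ref{green}, $G(y)\le C\jp{y}^{-2}$. Let
\[
N(r)=\sup_\lambda\ \sup_{|y|\le r}h(y)/H(y),
\]
which is finite because $h\le\min(1,\lambda G(0))$.

Fix $\eps\in(0,1)$, let $t=\eps r^2$, and let $\zeta$ be the first time at which $|X_u|\le r/2$. Since $Lh\ge0$ away from $0$,
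\begin{equation}\label{split}
h(x)\le(q_t*h)(x)+E[h(X_\zeta);\ \zeta\le t,\ |X_\zeta|>r/4]+E[h(X_\zeta);\ \zeta\le t,\ |X_\zeta|\le r/4].
\end{equation}
We bound the three terms in turn.

Since $q_t*h=sG_t-G_t*V$, Lemma \ref{rw}(a) gives
\begin{align*}
(q_t*h)(x)&\le m(r)G_t(x)+\sum_{|y|\le r}V(y)|G_t(x)-G_t(x-y)|\\
&\le m(r)G_t(x)+Cr\,b(r)\,t^{-3/2}.
\end{align*}
By \eqref{llt} and Proposition \ref{mean}, this is at most $(1+o(1))H(x)$.

We have $P(\zeta\le t)\le C\eps$ by \eqref{doob}. So the second term is at most $C\eps N(r/2)H(x)$.

The third term requires a jump of size greater than $r/4$. By the compensation formula it is at most
\begin{equation}\label{jump}
\sum_{|z|>r/4}p(z)\sum_{|y|\le r/4}G(x-z-y)h(y).
\end{equation}
For $|y|\le r/4$ and every $\lambda$, we have $H(y)\le H(x)\,r^2\log r/(\jp{y}^2\log\jp{y})$. So \eqref{jump} is at most
\[
CN(r/2)H(x)\,r^2\log r\sum_{|z|>r/4}p(z)\Phi(x-z),\qquad \Phi(w)=\sum_{|y|\le r/4}\frac1{\jp{w-y}^2\jp{y}^2\log\jp{y}} .
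\]
If $|w|>r/2$, then $\Phi(w)\le C/\log r$. If $|w|\le r/2$, we separate the terms with $|y|\le2\jp{w}$ from the others and obtain
\[
\Phi(w)\le\frac C{\log\jp{w}}+C\int_{\jp{w}}^r\frac{dv}{v\log v}\le C\log\frac{\log r}{\log\jp{w}} .
\]
The last inequality uses $r\ge2\jp{w}$. So the third term is at most
\[
CN(r/2)H(x)\big(J(x)+r^2\bar p(r/4)\big)=o(1)\,N(r/2)H(x).
\]

Returning to \eqref{split}, we have shown that
\[
h(x)/H(x)\le1+o(1)+(C\eps+o(1))\,N(r/2).
\]
For a small fixed $\eps$, the right side is at most $2+N(r/2)/2$ for all $r$ larger than some $r_0$. Hence $N(r)\le\max(N(r_0),4)$ for all $r$. Letting $r\to\infty$ and then $\eps\to0$ proves the proposition. \qed

\section{Lower bound}

\subsection{The lower bound for a general kernel}
Condition (C) is not needed here.

\begin{proposition}\label{lower}
For every $\lambda\in(0,\infty]$, $\liminf_{|x|\to\infty}h(x)/H(x)\ge1$. When $d=4$, this holds uniformly in $\lambda$.
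\end{proposition}

\begin{proof}
Since $Lh\le2h^2$, the process $h(X_t)\exp(-2\int_0^th(X_u)\,du)$ is a supermartingale. Fix $\delta\in(0,1/4)$, and let $t=\delta^3r^2$ and $F=\{\sup_{u\le t}|Z_u|\le\delta r\}$. By \eqref{doob}, $P(F)\ge1-C\delta$. By the Cauchy--Schwarz inequality and Lemma \ref{rw}(b),
\[
E\Big[\one_F\int_0^th(X_u)\,du\Big]\le\sum_{|y|\le\delta r}G(y)h(x-y)\le C\Lambda(r)^{1/2}\|h\|_{U_2(r)} .
\]
This tends to $0$. For $d=4$ we use $\|h\|_{U_2(r)}\le C/\log r$, from Proposition \ref{mean}. For $d\ge5$ we use $h\le G\in\ell^2$.

Since $q_t\le C_\delta r^{-d}$, \eqref{dens} shows that $P(F,\ h(X_t)<(1-\delta)H(X_t))\to0$. Finally, $H(X_t)\ge(1-C\delta)H(x)$ on $F$. The supermartingale inequality now gives $h(x)\ge(1-C\delta-o(1))H(x)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Necessity of condition (C)}

\begin{proposition}\label{nec}
If $h\sim H$ for $\lambda=\infty$, then {\rm(C)} holds.
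\end{proposition}

\begin{proof}
As $h>0$, the hypothesis gives $cH\le h\le CH$ everywhere.

\emph{The case $d\ge5$.} Identity \eqref{high} holds with $s=1$ and $\sum V=1-\kappa$. Choose $\delta$ so small that $\gamma=(1-\kappa)(1-\delta)^{2-d}<1$. By \eqref{high}, the locally bounded function $f(r)=r^{d-2}\sup_{|y|\ge r}G(y)$ satisfies $f(r)\le\gamma f((1-\delta)r)+C$ for large $r$. Hence $f$ is bounded.

Let $l_-\le l_+<\infty$ be the lower and upper limits of $G/g$ at infinity. Dividing \eqref{high} by $g(x)$ and applying Fatou's lemma in both directions, we get
\[
l_+\le\kappa+(1-\kappa)l_+,\qquad l_-\ge\kappa+(1-\kappa)l_- .
\]
Since $\kappa>0$, it follows that $l_-=l_+=1$.

\emph{The case $d=4$.} Fix $\delta\in(0,1/8)$ and let $\zeta=\inf\{u:|Z_u|>\delta r\}$. By Lemma \ref{rw}(b), $E\zeta\le Cr^2$. Dynkin's formula and $V\le2h^2$ give
\[
Eh(X_\zeta)\le h(x)+Cr^2H(x)^2=(1+o(1))H(x).
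\]
Moreover, $P(|Z_\zeta|>2\delta r)\le\bar p(\delta r)E\zeta\to0$. On the complementary event, $h(X_\zeta)\ge(1-C\delta-o(1))H(x)$. Therefore
\[
E[h(X_\zeta);\ |Z_\zeta|>2\delta r]\le(C\delta+o(1))H(x).
\]
A jump $x-w$ with $|w|\le r/2$, made from the ball $\{|Z|\le\delta r\}$, takes $Z$ beyond distance $2\delta r$. The compensation formula thus yields
\begin{equation}\label{need}
\sum_{|w|\le r/2}p(x-w)\,E\int_0^\zeta h(w-Z_u)\,du\le(C\delta+o(1))H(x).
\end{equation}
Let $\jp{w}\le v\le\delta r$ and $u=v^2/8$. By \eqref{doob}, with probability at least $1/2$ the walk $Z$ stays within distance $v$ of $0$ up to time $u$. On this event, $u<\zeta$ and $h(w-Z_u)\ge c/(v^2\log v)$. Integrating over $v$, we obtain
\[
E\int_0^\zeta h(w-Z_u)\,du\ge c\log\frac{\log(\delta r)}{\log\jp{w}}\ge c\log\frac{\log r}{\log\jp{w}}-\frac{C_\delta}{\log r}.
\]
This bound is trivially true also when $\jp{w}>\delta r$. Inserting it in \eqref{need} gives
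\[
cJ(x)\le C\delta+o(1)+C_\delta r^2\bar p(r/2),
\]
where $c$ and $C$ do not depend on $\delta$. Hence $J(x)\to0$.
\end{proof}

\subsection{End of the proofs of Theorems \ref{main} and \ref{yag}}
For $\lambda=\infty$ and $|x|\ge e$ we have $H(x)=\alpha_d/\phi_d(x)$. In view of \eqref{dict}, Theorem \ref{main}(a) follows from Lemma \ref{flux}, \eqref{dens} and Proposition \ref{lower}. Part (b) follows from Propositions \ref{upper}, \ref{lower} and \ref{nec}. Part (c) follows from Lemma \ref{green} when $d\ge5$. When $d=4$, it follows from the bound $J(x)\le r^2\log r\,\log\log r\;\bar p(r/2)$.

Now assume (C). If $d=4$, then $h\sim H$ uniformly in $\lambda$. For $u>0$, take $\lambda=u/(\beta c_4\log|x|)$ in \eqref{dict}. The conditional Laplace transform then tends to $1/(1+u)$, which is that of the exponential law. If $d\ge5$, for fixed $\lambda$ it tends to $1-\kappa_\lambda/\kappa$. This limit tends to $1$ as $\lambda\to0$, since $\kappa_\lambda\le\lambda$. It tends to $0$ as $\lambda\to\infty$, since $s_\lambda\to1$ and $V_\lambda\uparrow V_\infty$. This proves Theorem \ref{yag}(a).

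For part (b), let $p(z)>0$. Let $\zeta$ be the first time at which an arrow from $x$ to $x-z$ occurs while $x\in\xi^0$. The process
\[
\one_{\{t<\zeta\}}\exp\Big(p(z)\int_0^t\one_{\{x\in\xi^0_u\}}du\Big)
\]
is a nonnegative local martingale, equal to $1$ at time $T_x$. Hence, for every $M$,
\[
P(\ell_x>M,\ T_{x-z}=\infty\mid T_x<\infty)\le e^{-p(z)M}.
\]
By part (a), $P(\ell_x\le M\mid T_x<\infty)\to0$. Also $P(T_{x-z}<\infty)\sim P(T_x<\infty)$ by Theorem \ref{main}. So the symmetric difference of $\{T_x<\infty\}$ and $\{T_{x-z}<\infty\}$ has probability $o(1/\phi_4(x))$. Since the support of $p$ generates $\Z^4$, the same is true for every fixed $z\in\Z^4$. Part (b) follows. \qed

\section{Results on coalescing random walks and Green functions}

\subsection{Proof of Propositions \ref{eq} and \ref{two}}
We need a negative correlation inequality. Inequalities of this kind for coalescing walks are due to Arratia \cite{A} and to van den Berg and Kesten \cite{BK2}. We give a direct proof of the version used here.

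\begin{lemma}\label{corr}
We have $\rho(x,y)\le h(x)h(y)$ and $\rho(x,w,y)\le\rho(x,w)h(y)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda<\infty$. For a finite set $A$, let $D_A$ be the event that all sites of $A$ are detected. Let $S^A_t$ consist of the sets $(\xi^y_t)_{y\in A}$, together with the list of the sites of $A$ detected by time $t$. This is a Markov chain on a countable space. It does not explode, since its jump rate is at most $\lambda+2\sum_{y\in A}\#\xi^y_t$.

The conditional probability of $D_A$ given the past up to time $t$ is $u_A(S^A_t)$, for a bounded function $u_A$ which is harmonic for this chain. By the graphical representation, $u_A$ can only increase when an unoccupied site is added to one of the sets.

Let $A$ and $B$ be disjoint. As $u_A$ and $u_B$ are harmonic, the generator of $(S^A,S^B)$ applied to $u_Au_B$ equals
\[
\sum(\text{rate})\,\Delta u_A\,\Delta u_B,
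\]
where the sum is over all possible arrows and marks, and $\Delta$ denotes the resulting increment. A mark affects only one opinion. An arrow changes both chains only if it joins a site with an opinion from $A$ and a site with an opinion from $B$. In that case one chain gains a site and the other loses it, so $\Delta u_A\,\Delta u_B\le0$.

Thus $u_A(S^A_t)u_B(S^B_t)$ is a bounded supermartingale. It converges a.s.\ to the indicator of $D_A\cap D_B$. Hence $P(D_A\cap D_B)\le P(D_A)P(D_B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eq}]
First let $\lambda<\infty$. An opinion occupying only the site $x$ disappears at rate $1$, and is detected at rate $\lambda\one_{\{x=0\}}$. At rate $p(z)$ it spreads to $\{x,x-z\}$, and its probability of detection becomes $h(x)+h(x-z)-\rho(x,x-z)$. Conditioning on the first transition gives $Lh=V-s\delta_0$.

Integrating this equation gives $h-q_t*h=\int_0^tq_u*(s\delta_0-V)\,du$. Since $q_t*h\le\lambda G_t\to0$, we obtain $h=sG-G*V$.

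At the origin the equation reads $s=h(0)-(p*h)(0)+V(0)$. As $V\le p*h$, this shows that $s\le1$. For $\lambda=\infty$ we have $h(0)=1$ and $V(0)=(p*h)(0)$, so it also shows that $s_\lambda\to1$. Both identities therefore extend to $\lambda=\infty$ by monotone convergence.

Since $V\le h$, the equation gives $p*h\le h+V\le2h$. By Lemma \ref{corr}, $V\le h\,(p*h)\le2h^2$. Finally,
\[
0\le\frac{(q_t*h)(0)}{G_t(0)}=s-\sum_yV(y)\frac{G_t(-y)}{G_t(0)} .
\]
By \eqref{llt}, the ratios $G_t(-y)/G_t(0)$ are uniformly bounded for large $t$ and tend to $1$. Fatou's lemma gives $\sum V\le s$. Dominated convergence then shows that $\kappa_\lambda=\lim_{t\to\infty}(q_t*h)(0)/G_t(0)$, which is nondecreasing in $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
It suffices to treat $\lambda<\infty$ and then pass to the limit. Let $(X,Y)$ be two independent walks with generator $L$, started from $x\ne y$. Write $\mathcal L$ for the generator of the pair and $\tau$ for their meeting time. Put
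\[
R(x,y)=\sum_zp(z)\rho(x,x-z,y).
\]

Consider two opinions occupying $\{x\}$ and $\{y\}$. At total rate $2$, an arrow destroys one of them. An arrow from $x$ to a site $w\notin\{x,y\}$ changes the probability that both are detected by $\rho(w,y)-\rho(x,w,y)$; note that this expression vanishes for $w=y$. If $x=0$, a mark changes this probability to $h(y)$. The same holds with $x$ and $y$ exchanged. So, for $x\ne y$,
\begin{align*}
\mathcal L\rho(x,y)={}&R(x,y)+R(y,x)\\
&-\lambda\one_{\{x=0\}}\big(h(y)-\rho(x,y)\big)-\lambda\one_{\{y=0\}}\big(h(x)-\rho(x,y)\big).
\end{align*}
Let $D(x,y)=h(x)h(y)-\rho(x,y)$. Using $Lh=V-\lambda(1-h(0))\delta_0$, we find that for $x\ne y$,
\begin{align*}
\mathcal LD(x,y)={}&\big[V(x)h(y)-R(x,y)\big]+\big[V(y)h(x)-R(y,x)\big]\\
&+\lambda\big(\one_{\{x=0\}}+\one_{\{y=0\}}\big)D(x,y).
\end{align*}
By Lemma \ref{corr}, each of the three terms is nonnegative. So $D(X_{t\wedge\tau},Y_{t\wedge\tau})$ is a bounded submartingale. We have $D(w,w)=h(w)^2$, and $E[D(X_t,Y_t)]\le Eh(X_t)\le G_t(x)\to0$. Hence
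\[
\rho(x,y)\ge h(x)h(y)-E[h(X_\tau)^2;\tau<\infty].
\]
Taking $y=x-z$ and averaging against $p(z)$ gives \eqref{low}.

For the upper bound, note that $\mathcal L\rho(x,y)\ge0$ when $x$, $y$ and $0$ are distinct. The function $\rho$ vanishes on the diagonal, and $\rho(x,y)\le h(x)h(y)\le s^2G(0)^2$. Let $\zeta$ be the first time at which $X$ or $Y$ is at $0$. Optional stopping at $t\wedge\tau\wedge\zeta$ gives
\[
\rho(x,y)\le E[h(X_t)h(Y_t);\tau>t]+s^2G(0)^2P(\zeta\le t).
\]
A walk that reaches $0$ stays there for a unit of time with probability $e^{-1}$. So $P(\zeta\le t)\le e\int_0^{t+1}(q_u(x)+q_u(y))\,du$. Averaging as before gives \eqref{upp}.
\end{proof}

\subsection{Proof of Lemma \ref{rw}}
The Fourier transform of $q_t$ is $e^{-t\psi}$, where $\psi(\theta)=1-\sum_zp(z)e^{i\theta\cdot z}$. Our assumptions imply that $\psi$ is $C^2$ and that, on $[-\pi,\pi]^d$,
\[
\operatorname{Re}\psi\ge c|\theta|^2,\qquad|\nabla\psi|\le C|\theta|,\qquad|\nabla^2\psi|\le C .
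\]
Consequently,
\begin{equation}\label{four}
|\nabla^ke^{-t\psi}|\le Ct^{k/2}e^{-ct|\theta|^2},\qquad k=0,1,2.
\end{equation}

(a) This follows from \eqref{four} by Fourier inversion.

(b) For any $t>0$, the first sum is at most
\[
\int_0^tP(|Z_u-w|\le r)\,du+Cr^dt^{1-d/2}.
\]
Taking $t=r^2$ gives the bound $Cr^2$. If $|w|\ge2r$, the probability is at most $Cu/|w|^2$, and we take $t=r^2(|w|/r)^{2/3}$ instead.

For the second sum, the Fourier transform of $G-G_{r^2}$ is bounded by $C\min(r^2,|\theta|^{-2})$. By Plancherel's theorem, $\|G-G_{r^2}\|_{\Z^d}^2\le C\Lambda(r)$. The remaining part satisfies $G_{r^2}\le Cr^{2-d}$, so it contributes at most $C$.

(c) Split the time integrals defining $G$ and $g$ at $\eps r^2$. By \eqref{llt}, the parts coming from $t\ge\eps r^2$ differ by $o(r^{2-d})$, uniformly. The remaining part of $g$ is at most $C_a\eps r^{2-d}$ on $U_a(r)$. The remaining part of $G$ has total mass $\eps r^2$. Since $g(x-y)\sim g(x)$, the first claim follows.

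If $d=4$, then \eqref{four} and Plancherel's theorem give $\||x|^2q_t\|_{\Z^4}\le C$. So the remaining part of $G$ has $\ell^2(U_a(r))$ norm at most $C_a\eps$. This proves the second claim.

(d) Let $f_t=q_t(\cdot-e_j)-q_t$, whose Fourier transform is $(e^{i\theta_j}-1)e^{-t\psi}$. By \eqref{four}, the second derivatives of this transform are bounded by $C(1+\sqrt t)e^{-ct|\theta|^2}$. Plancherel's theorem gives
\[
\|f_t\|_{\Z^4}\le Ct^{-3/2},\qquad \||x|^2f_t\|_{\Z^4}\le Ct^{-1/2}.
\]
Using the second bound for $t\le r^2$ and the first for $t>r^2$, we get $\|G(\cdot-e_j)-G\|_{\{|x|>r\}}\le C/r$ for all $r>0$. To conclude, sum this bound along a nearest neighbor path from $0$ to $y$ that has at most $C|y|$ steps and stays within a bounded distance of the segment $[0,y]$. \qed

\subsection{Proof of Lemma \ref{green}}
In both cases $p$ has a finite moment of order $d-2$, so $\psi$ is $C^{d-2}$. Let $r=|x|$ and choose $j$ with $|x_j|\ge cr$. Write
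\[
\partial_j^{d-2}e^{-t\psi}=-t(\partial_j^{d-2}\psi)e^{-t\psi}+Q_t .
\]
Here $Q_t$ is a linear combination of terms $e^{-t\psi}\prod_{i=1}^k(t\,\partial_j^{n_i}\psi)$, with $k\ge2$, $n_i\ge1$ and $\sum n_i=d-2$. In particular $Q_t$ is $C^1$.

For $t\ge1$ and $1\le n\le d-2$, we have $|t\,\partial_j^n\psi|\le Ct^{n/2}(1+\sqrt t|\theta|)$. So $|\partial_jQ_t|\le Ct^{(d-1)/2}e^{-ct|\theta|^2}$ for $t\ge1$, while $|\partial_jQ_t|\le C$ for $t\le1$. In either case, the integral of $|\partial_jQ_t|$ is at most $Ct^{-1/2}$. Fourier inversion, with one integration by parts for $Q_t$, gives
\[
r^{d-2}q_t(x)\le Ct\sum_z|z|^{d-2}p(z)q_t(x-z)+Cr^{-1}t^{-1/2}.
\]
Hence, for $\eps\le1$,
\begin{equation}\label{last}
r^{d-2}\int_0^{\eps r^2}q_t(x)\,dt\le C\sqrt\eps+C\sum_z|z|^{d-2}p(z)\int_0^{r^2}t\,q_t(x-z)\,dt .
\end{equation}

If $d\ge5$, the function $w\mapsto\int_0^\infty t\,q_t(w)\,dt$ is bounded and tends to $0$ at infinity, by Lemma \ref{rw}(a) and dominated convergence. So the sum in \eqref{last} tends to $0$. Combining this with \eqref{llt} and letting $\eps\to0$ gives $G\sim g$.

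If $d=4$, Lemma \ref{rw}(a) gives $t\,q_t(w)\le C\min(t^{-1},\jp{w}^{-2})$. So
\[
\int_0^{r^2}t\,q_t(w)\,dt\le C\big(1+\log^+(r/\jp{w})\big).
\]
This is bounded when $|w|>r/2$. When $|w|\le r/2$, the inequality $1-v\le\log(1/v)$ gives
\[
\log\frac r{\jp{w}}\le\log r\,\log\frac{\log r}{\log\jp{w}} .
\]
So the right side of \eqref{last} is at most $C(1+J(x))$. Taking $\eps=1$ and using $G_{r^2}\le Cr^{-2}$ completes the proof. \qed

\end{document}
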